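\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cB}{\overline{B}}

\begin{document}

\title{Sharp curvature bounds for Ferrand's cross ratio metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} The cross ratio defines a M\"obius invariant length metric, due to Ferrand, on every domain of the $n$-sphere that omits at least two points. We prove that this metric is $\CAT(2(n-1)/n)$ and locally $\CAT(2(n-2)/(n-1))$. Both constants are optimal in every dimension. We deduce the sharp length below which geodesics are unique, and we show that balls of small universal radius are convex in the Euclidean sense and have $C^1$ boundary. The Kulkarni--Pinkall metric turns out to be $\CAT(1)$.

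\section{Introduction}

The hyperbolic metric of a ball can be read off from the cross ratios of its points with points of the boundary sphere. The same recipe makes sense for an arbitrary domain, where it produces a metric that is in general neither smooth nor negatively curved. The purpose of this paper is to determine exactly how positively curved that metric can be.

Let $\Sp^n=\R^n\cup\{\infty\}$ with $n\geq 2$, and let $D\subset\Sp^n$ be a domain whose complement $E$ contains at least two points. For distinct $a,b\in E$, the cross ratio $\frac{|a-b||x-y|}{|a-x||b-y|}$ of two nearby points $x,y\in D$ is, to first order, $\rho_{ab}(x)|x-y|$, where
\[
\rho_{ab}(x)=\frac{|a-b|}{|x-a|\,|x-b|},\qquad \rho_{a\infty}(x)=\frac{1}{|x-a|}.
\]
The \emph{Ferrand metric} $d_D$ is the length metric with line element $\rho_D(x)|dx|$, where $\rho_D=\sup_{a,b\in E}\rho_{ab}$ \cite{Fer}. It is M\"obius invariant. On a ball it is the hyperbolic metric, and the complement of two points is isometric to the cylinder $\R\times\Sp^{n-1}$.

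If $\infty\in E$ and we restrict the supremum to $b=\infty$, we get the quasihyperbolic metric \cite{GP}, which is not M\"obius invariant. V\"ais\"al\"a \cite{Va} conjectured that its short geodesics are unique and can be prolonged, and that its small balls are convex, all with universal constants. Vuorinen \cite{Vu} asked about convexity and smoothness of small balls for metrics of this kind in general. Recently Ikonen and Pandey \cite{IP} settled V\"ais\"al\"a's conjectures by proving that the quasihyperbolic metric is $\CAT(2)$; the bound $2$ is optimal as soon as $n\geq3$.

For Ferrand's metric these questions have been studied in the plane \cite{HIM,HJ}, but to our knowledge they have remained open for $n\geq 3$. We answer them in all dimensions. In contrast to the quasihyperbolic case, the optimal curvature bound depends on $n$, and the local bound differs from the global one. Put
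\[
\kappa_m:=\frac{2(m-1)}{m},\qquad\text{so that}\quad \kappa_1=0,\quad \kappa_2=1,\quad \kappa_3=\tfrac43,\quad \kappa_m<2 .
\]

\begin{thmx}\label{A}
Let $D\subset\Sp^n$ be a domain that omits at least two points. Then $(D,d_D)$ is $\CAT(\kappa_n)$, and every closed ball of radius less than $\pi/(2\sqrt{\kappa_n})$ is $\CAT(\kappa_{n-1})$. For every $n\geq2$ there is a domain that is not $\CAT(\kappa)$ for any $\kappa<\kappa_n$, and a domain that is not locally $\CAT(\kappa)$ for any $\kappa<\kappa_{n-1}$.
\end{thmx}

Throughout, a \emph{geodesic} is a shortest path.

\begin{thmx}\label{B}
Let $D$ be as in Theorem \ref{A}.
\begin{enumerate}
\item Two points with $d_D(x,y)<\pi/\sqrt{\kappa_n}$ are joined by a unique geodesic. For every $n$ there is a domain in which this fails at distance exactly $\pi/\sqrt{\kappa_n}$.
\item Every geodesic of length less than $\pi/\sqrt{\kappa_n}$ can be prolonged to a geodesic of length $\pi/\sqrt{\kappa_n}$.
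\item If $D\subset\R^n$, then every closed $d_D$-ball of positive radius less than $r_0:=\frac{1}{\sqrt2}\arctan\frac1{\sqrt2}=0.435\ldots$ is a convex subset of $\R^n$ with $C^1$ boundary.
\end{enumerate}
\end{thmx}

We do not claim that $r_0$ is optimal. The method also applies to a second classical M\"obius invariant metric. The \emph{Kulkarni--Pinkall metric} \cite{KP} has as its density $k_D(x)$ the infimum of the hyperbolic densities at $x$ of all round balls of $\Sp^n$ that contain $x$ and lie in $D$.

\begin{thmx}\label{C}
The Kulkarni--Pinkall metric of a domain that omits at least two points is $\CAT(1)$. The constant is optimal for every $n\geq2$.
\end{thmx}

The proofs rest on the following observation. Replace the supremum in the definition of $\rho_D$ by a finite $\ell^p$-sum, and invert at a point $x\in D$. The curvature of the resulting smooth metric at $x$ is then controlled by the variance of a random point of the inverted complement, while $\rho_D(x)$ is the diameter of that set. Jung's theorem compares the two. For the curvature of a plane, only the $n-2$ directions orthogonal to the plane contribute, which gives $\kappa_{n-1}$. For the Schwarzian derivative of a geodesic, the $n-1$ directions orthogonal to the geodesic contribute. This rules out short loops and gives $\kappa_n$. Neither estimate depends on $p$, so both survive in the limit.

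Section 2 collects the facts that we use. In Section 3 we give a $\CAT(\kappa)$ criterion for smooth conformal metrics. Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{C} in Section 5.\medskip

\textsc{Related Work:} The closest earlier result is that of Ikonen and Pandey \cite{IP}. Theorems \ref{A} and \ref{B} are its counterparts for Ferrand's metric; we do not use their theorem. Geodesics and curvature of both M\"obius invariant metrics on plane domains are treated by Herron, Ibragimov and Minda \cite{HIM}, see also Herron and Julian \cite{HJ}. Kulkarni and Pinkall \cite{KP} showed that their metric is $C^{1,1}$ with curvature in $[-1,1]$ almost everywhere, so the content of Theorem \ref{C} is the global comparison. The quantity $S_g$ of Section 3 is Ahlfors' Schwarzian derivative \cite{Ahl} evaluated on geodesics. Lemma \ref{loop} is a version of the injectivity criterion of Chuaqui and Gevirtz \cite{CG}, and we include a proof.

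\section{Preliminaries}

By M\"obius invariance we assume that $\infty\in E$, unless stated otherwise. Gradients, norms and the derivatives $u_v$, $u_{vv}$ in the direction of a vector $v$ are Euclidean.\medskip

\textsc{Inversions:} For $x\in D$ let $\iota_x(a)=(a-x)/|a-x|^2$ and $\iota_x(\infty)=0$. The set $\iota_x(E)\subset\R^n$ is compact, contains $0$, and depends continuously on $x$. We have $\rho_{ab}(x)=|\iota_x(a)-\iota_x(b)|$. A round ball containing $x$ is mapped by $\iota_x$ to the exterior of a ball of some radius $R$, and its hyperbolic density at $x$ is $2R$. This gives the well known formulas
\begin{equation}\label{diam}
\rho_D(x)=\diam\iota_x(E),\qquad k_D(x)=2\operatorname{rad}\iota_x(E),
\end{equation}
where $\operatorname{rad}$ is the circumradius. Hence both densities are continuous and $k_D\geq\rho_D\geq 1/\operatorname{dist}(\cdot,\partial D)$. The quasihyperbolic metric is complete, so both metrics are complete. By the Hopf--Rinow theorem they are proper and geodesic.\medskip

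\textsc{Jung's theorem} \cite{Jung}: A set of diameter $\delta$ in $\R^m$ lies in a ball of radius $\delta\sqrt{m/(2m+2)}$. For a random vector $\xi$ write $\Var\xi=\E|\xi-\E\xi|^2$. Since $\Var\xi\leq\E|\xi-c|^2$ for all $c$, a random vector with values in such a set satisfies
\begin{equation}\label{jung}
4\Var\xi\leq\kappa_{m+1}\,\delta^2 .
\end{equation}
This also holds for $m=0$. Moreover, by the minimax theorem, the squared circumradius of a compact set is the supremum of the variances of the finitely supported probability measures on it.\medskip

\textsc{Upper curvature bounds} \cite[Part II]{BH}: We read $\pi/\sqrt0$ as $\infty$ and use the following facts for $\kappa\geq0$.
\begin{enumerate}
\item[(C1)] A Riemannian manifold is locally $\CAT(\kappa)$ if and only if its sectional curvature is at most $\kappa$ \cite[II.1A.6]{BH}.
\item[(C2)] A locally $\CAT(\kappa)$ space is $\CAT(\kappa)$ if points at distance less than $\pi/\sqrt\kappa$ are joined by unique geodesics that vary continuously with their endpoints \cite[II.4.9]{BH}.
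\item[(C3)] In a $\CAT(\kappa)$ space such geodesics are unique and vary continuously, local geodesics of length at most $\pi/\sqrt\kappa$ are geodesics, and balls of radius less than $\pi/(2\sqrt\kappa)$ are convex \cite[II.1.4]{BH}.
\item[(C4)] A complete pointed Gromov--Hausdorff limit of $\CAT(\lambda_j)$ spaces with $\lambda_j\to\kappa$ is $\CAT(\kappa)$ \cite[II.3.10]{BH}.
\item[(C5)] In a complete, locally $\CAT(\kappa)$ space that is homeomorphic to a manifold, local geodesics extend indefinitely \cite[II.5.8, II.5.12]{BH}.
\end{enumerate}

\textsc{Convergence:} We will pass to limits by means of the next lemma.

\begin{Lem}\label{conv}
Let $\rho$ be a positive continuous density on $D$ whose length metric $d$ is complete. Let $d_j$ be the length metrics of continuous conformal densities $\rho_j$ on domains $\Omega_j\supset D$, and suppose that $\rho_j\to\rho$ locally uniformly on $D$. Let $x\in D$, $r>0$ and $0<\eta<\frac1{10}$. Then for all large $j$ the $d_j$-ball $\cB_j(x,r)$ satisfies
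\[
\cB\big(x,\tfrac r{1+\eta}\big)\subset \cB_j(x,r)\subset\cB\big(x,\tfrac r{1-\eta}\big),
\]
and $(1-\eta)d\leq d_j\leq(1+\eta)d$ on the largest of these balls. In particular $\cB_j(x,r)\to\cB(x,r)$ and $(\Omega_j,d_j,x)\to(D,d,x)$ in the (pointed) Gromov--Hausdorff sense.
\end{Lem}

\begin{proof}
The ball $K=\cB(x,5r)$ is compact, so $|\rho_j/\rho-1|\leq\eta$ on $K$ for large $j$. A path from $x$ that leaves $K$ has $\rho$-length at least $5r$ and $\rho_j$-length at least $4r$. Therefore almost shortest paths between the points in question stay in $K$ for both metrics, and there the two lengths differ by a factor in $[1-\eta,1+\eta]$.
\end{proof}

\section{Smooth conformal metrics}

Let $g=\rho^2|dx|^2$ be a smooth conformal metric on an open subset of $\R^n$, and put $u=\log\rho$.

\begin{Def}
For a Euclidean unit vector $v$ at a point $x$ we set
\[
S_g(v):=\rho^{-2}\big(-u_{vv}+u_v^2-\tfrac12|\nabla u|^2\big).
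\]
\end{Def}

The usual formula for a conformal change of metric says that the plane spanned by orthonormal vectors $v,w$ has sectional curvature
\begin{equation}\label{sec}
K_g(v,w)=S_g(v)+S_g(w).
\end{equation}
For $c\in\R^n$ let $F_c(x)=\rho(x)^{1/2}|x-c|$, and let $F_\infty=\rho^{1/2}$.

\begin{Lem}\label{identity}
Let $\gamma$ be a unit speed Riemannian geodesic of $g$ that passes through $x\neq c$ in the direction $v$. Put $\phi=\log F_c$. Then, at this point,
\[
\frac{(F_c\circ\gamma)''}{F_c\circ\gamma}=\rho^{-2}\big(|\nabla\phi|^2-\phi_v^2\big)-\tfrac12S_g(v)\ \geq\ -\tfrac12 S_g(v).
\]
The function $S_g$ is invariant under M\"obius changes of coordinates.
\end{Lem}

\begin{proof}
The left hand side equals $\rho^{-2}(\Hess_g\phi(v,v)+\phi_v^2)$, and
\begin{equation}\label{hess}
\Hess_g\phi(v,v)=\phi_{vv}-2u_v\phi_v+\langle\nabla u,\nabla\phi\rangle .
\end{equation}
Let $y=(x-c)/|x-c|^2$, with $y=0$ if $c=\infty$. Then $\nabla\phi=y+\frac12\nabla u$ and $\phi_{vv}=|y|^2-2\langle y,v\rangle^2+\frac12u_{vv}$. Substituting $y=\nabla\phi-\frac12\nabla u$ we find
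\[
\Hess_g\phi(v,v)+\phi_v^2=|\nabla\phi|^2-\phi_v^2+\tfrac12\big(u_{vv}-u_v^2+\tfrac12|\nabla u|^2\big),
\]
which is the formula.

As $c$ runs through $\Sp^n\setminus\{x\}$, the vector $\nabla\phi$ runs through $\R^n$. So $-\frac12S_g(v)$ is the minimum over $c$ of the left hand side. A M\"obius map $f$ satisfies $|f(x)-f(c)|^2=|f'(x)|\,|f'(c)|\,|x-c|^2$, and hence it permutes the functions $F_c$ up to constant factors. This proves the invariance.
\end{proof}

Thus $S_g$ is defined for every smooth conformal metric on a domain $\Omega\subset\Sp^n$.

\begin{Lem}\label{loop}
Suppose that $S_g\leq\kappa/2$ on $\Omega$, where $\kappa>0$. Let $\gamma:[0,L]\to\Omega$ be a unit speed Riemannian geodesic with $0<L<2\pi/\sqrt\kappa$. Then $\gamma(L)\neq\gamma(0)$.
\end{Lem}

\begin{proof}
Choose coordinates in which $\gamma$ avoids $\infty$. Let $c=\gamma(0)$, $\omega=\sqrt\kappa/2$ and $F=\rho(c)^{1/2}\,F_c\circ\gamma$. The function $F$ is Lipschitz, and $F(s)/s\to1$ as $s\to0$.

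Let $(0,s_0)\subset(0,L)$ be the maximal initial interval on which $F>0$. There $F''+\omega^2F\geq0$ by Lemma \ref{identity}, and $\sin\omega s>0$. Hence $F'\sin\omega s-\omega F\cos\omega s$ is nondecreasing on $(0,s_0)$. It tends to $0$ as $s\to0$, so $F(s)/\sin\omega s$ is nondecreasing as well. We conclude that $F(s_0)\geq\omega^{-1}\sin\omega s_0>0$. Therefore $s_0=L$ and $F(L)>0$.
\end{proof}

\begin{Prop}\label{crit}
Let $g$ be a complete smooth conformal metric on a domain $\Omega\subset\Sp^n$ with $S_g\leq\kappa/2$, where $\kappa>0$. Then the injectivity radius is at least $\pi/\sqrt\kappa$, and $(\Omega,g)$ is $\CAT(\kappa)$. If in addition $K_g\leq\kappa'$ for some $\kappa'\in[0,\kappa]$, then closed balls of radius less than $\pi/(2\sqrt\kappa)$ are $\CAT(\kappa')$.
\end{Prop}

\begin{proof}
By \eqref{sec} we have $K_g\leq\kappa$, so conjugate points are at least $\pi/\sqrt\kappa$ apart along any geodesic. By Klingenberg's lemma \cite[Ch.~13, Prop.~2.12]{dC}, a point of the cut locus of $x$ that is nearest to $x$ is either conjugate to $x$ along a shortest path or is the midpoint of a geodesic loop based at $x$. By Lemma \ref{loop} such a loop has length at least $2\pi/\sqrt\kappa$. This gives the bound on the injectivity radius, and (C1), (C2) show that $(\Omega,g)$ is $\CAT(\kappa)$.

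By (C3), a closed ball of radius less than $\pi/(2\sqrt\kappa)$ is convex, and its geodesics are unique and vary continuously. It is locally $\CAT(\kappa')$ by (C1), and hence $\CAT(\kappa')$ by (C2).
\end{proof}

We will apply this to $\ell^p$-sums. Let $p>0$ and $\rho=(\sum_{i=1}^N e^{pu_i})^{1/p}$ with smooth functions $u_i$. The weights $\mu_i=e^{pu_i}/\rho^p$ sum to one, and $u=\log\rho$ satisfies
\begin{equation}\label{lp}
\nabla u=\sum_i\mu_i\nabla u_i,\qquad
u_{vv}=\sum_i\mu_i(u_i)_{vv}+p\sum_i\mu_i\big((u_i)_v-u_v\big)^2\ \geq\ \sum_i\mu_i(u_i)_{vv}.
\end{equation}

\section{Ferrand's metric}

\subsection{Finite complements}

Let $A\subset\Sp^n$ be a finite set that contains $\infty$ and at least one other point. For $p>0$ we define a smooth density on $\Omega=\Sp^n\setminus A$ by
\[
\rho_{A,p}:=\Big(\sum_{\{a,b\}\subset A,\ a\neq b}\rho_{ab}^{\,p}\Big)^{1/p}.
\]
It is at least $\rho_\Omega$, so the corresponding metric $g$ is complete. The following estimate is the core of the paper.

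\begin{Prop}\label{main}
For all $A$ and $p$, the metric $g$ and the function $u=\log\rho_{A,p}$ satisfy
\[
S_g\leq\frac{\kappa_n}2,\qquad K_g\leq\kappa_{n-1},\qquad|\nabla u|\leq2\rho_{A,p}.
\]
\end{Prop}

\begin{proof}
Fix $x\in\Omega$. Write $\hat a=\iota_x(a)$, $\rho=\rho_{A,p}(x)$ and $\delta=\diam\iota_x(A)$. By \eqref{diam} we have $\delta\leq\rho$.

For finite $a$ we have $|x+y-a|^2=|a-x|^2h_a(y)$, where $h_a(y)=1-2\langle y,\hat a\rangle+|y|^2|\hat a|^2$. With $h_\infty=1$ this gives, for all distinct $a,b\in A$,
\[
\log\rho_{ab}(x+y)=\log|\hat a-\hat b|-\tfrac12\log h_a(y)-\tfrac12\log h_b(y),
\]
and
\[
-\tfrac12\log h_a(y)=\langle y,\hat a\rangle+\langle y,\hat a\rangle^2-\tfrac12|y|^2|\hat a|^2+O(|y|^3).
\]

Define a random point $\xi\in\iota_x(A)$ as follows. First pick a pair $\{a,b\}$ with probability $\rho_{ab}(x)^p/\rho^p$. Then let $\xi$ be $\hat a$ or $\hat b$, with probability $\frac12$ each. By the expansion and \eqref{lp}, every unit vector $v$ satisfies, at $x$,
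\[
\nabla u=2\,\E\xi,\qquad u_{vv}\geq4\,\E\langle\xi,v\rangle^2-2\,\E|\xi|^2 .
\]
Since $0\in\iota_x(A)$ we have $|\xi|\leq\delta$, and so $|\nabla u|\leq2\rho$. Moreover,
\begin{equation}\label{var}
\rho^2S_g(v)=-u_{vv}+u_v^2-\tfrac12|\nabla u|^2\ \leq\ 2\Var\xi-4\Var\langle\xi,v\rangle .
\end{equation}

For a linear subspace $V$ let $\xi^V$ be the orthogonal projection of $\xi$ to $V^\perp$. It takes values in a set of diameter at most $\delta$. The variance is additive over orthogonal decompositions. Hence \eqref{var}, together with \eqref{jung} in dimension $n-1$, yields
\[
\rho^2S_g(v)\leq2\Var\xi^{\R v}\leq\tfrac12\kappa_n\delta^2\leq\tfrac12\kappa_n\rho^2 .
\]
Now let $v,w$ be an orthonormal basis of a plane $\Pi$. We add \eqref{var} for $v$ and for $w$, and use \eqref{sec} and \eqref{jung} in dimension $n-2$:
\[
\rho^2K_g(v,w)\leq4\big(\Var\xi-\Var\langle\xi,v\rangle-\Var\langle\xi,w\rangle\big)=4\Var\xi^{\Pi}\leq\kappa_{n-1}\rho^2 .\qedhere
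\]
\end{proof}

\subsection{General domains}\label{general}

Choose finite sets $A_1\subset A_2\subset\dots\subset E$ as above whose union is dense in $E$. Put $\Omega_j=\Sp^n\setminus A_j$. If $A_j$ contains $N_j$ pairs, choose $p_j$ with $N_j^{1/p_j}\leq1+1/j$, and let $\rho_j=\rho_{A_j,p_j}$. Then
\[
\rho_{\Omega_j}\leq\rho_j\leq(1+1/j)\rho_{\Omega_j}.
\]
By \eqref{diam} the functions $\rho_{\Omega_j}$ increase to $\rho_D$ on $D$. Dini's theorem shows that $\rho_j\to\rho_D$ locally uniformly on $D$, so Lemma \ref{conv} applies.

\begin{proof}[Proof of the upper bounds in Theorem \ref{A}]
By Propositions \ref{main} and \ref{crit}, each $(\Omega_j,d_j)$ is $\CAT(\kappa_n)$, and its closed balls of radius $r<\pi/(2\sqrt{\kappa_n})$ are $\CAT(\kappa_{n-1})$. Both statements pass to $(D,d_D)$ by Lemma \ref{conv} and (C4).
\end{proof}

The uniqueness in Theorem \ref{B}(1) now follows from (C3). Theorem \ref{B}(2) follows from (C5) and (C3).

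\subsection{Sharpness}

In this subsection $\Sp^n$ is the unit sphere of $\R^{n+1}$. Stereographic projection is the restriction of a M\"obius map of $\R^{n+1}$. Hence the formula for $\rho_{ab}$, read with distances in $\R^{n+1}$, gives the density with respect to the round metric.

For $2\leq m\leq n$ write $\R^{n+1}=\R^{m-1}\oplus\R^{n+2-m}$. Let $E_m$ be the set of the $m$ vertices of a regular simplex inscribed in the unit sphere of the first summand, and let $D_m=\Sp^n\setminus E_m$. Let $\Sigma_m\subset D_m$ be the unit sphere of the second summand. The symmetric group $\mathfrak S_m$ of the simplex acts isometrically on $D_m$, and its fixed point set is $\Sigma_m$.

For $x\in\Sigma_m$ and distinct $a,b\in E_m$ we have $|x-a|=|x-b|=\sqrt2$ and $|a-b|^2=2m/(m-1)$. Therefore
\begin{equation}\label{model}
\rho_{D_m}=1/\sqrt{\kappa_m}\quad\text{on }\Sigma_m .
\end{equation}

\begin{proof}[Proof of sharpness in Theorems \ref{A} and \ref{B}(1)]
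Take first $m=n$. By \eqref{model}, $\Sigma_n$ is a circle of length $2\pi/\sqrt{\kappa_n}$. So antipodal points $x,-x\in\Sigma_n$ are at distance at most $\pi/\sqrt{\kappa_n}$. Suppose that only one geodesic joins them. It is then fixed pointwise by $\mathfrak S_n$, and also by the reflection of the second summand $\R^2$ in the line through $x$. The only common fixed points of these isometries are $\pm x$, which is absurd.

Thus the geodesic is not unique. By the uniqueness already proved, the distance is exactly $\pi/\sqrt{\kappa_n}$. By (C3), the domain $D_n$ is not $\CAT(\kappa)$ for any $\kappa<\kappa_n$.

Next let $n\geq3$ and $m=n-1$, so that $\Sigma_m$ is a $2$-sphere. The unique geodesic between two nearby points of $\Sigma_m$ is fixed by $\mathfrak S_m$, and so it lies in $\Sigma_m$. By \eqref{model}, $\Sigma_m$ is therefore a locally convex subset that is locally isometric to the round sphere of curvature $\kappa_{n-1}$. Hence $D_{n-1}$ is not locally $\CAT(\kappa)$ for any $\kappa<\kappa_{n-1}$. For $n=2$ the same conclusion holds for the complement of two points, which is a flat cylinder.
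\end{proof}

\subsection{The Euclidean shape of small balls}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Consider first one of the smooth metrics $g=\rho_j^2|dx|^2$ of Subsection \ref{general}. Let $u=\log\rho_j$ and $f=d_j(x,\cdot)$. The curvature is at most $2$ and the injectivity radius is at least $\pi/\sqrt2$. So for $0<r<r_0$ the ball $\cB_j(x,r)\subset\R^n$ is a smooth closed disc.

Let $v$ be a Euclidean unit vector tangent to its boundary, so that $f_v=0$. Hessian comparison gives $\Hess_gf(v,v)\geq\rho_j^2\sqrt2\cot(\sqrt2\,r)$. We have $|\nabla f|=\rho_j$, and $|\nabla u|\leq2\rho_j$ by Proposition \ref{main}. Formula \eqref{hess}, applied to $f$, now yields
\[
f_{vv}=\Hess_gf(v,v)-\langle\nabla u,\nabla f\rangle\geq\rho_j^2\big(\sqrt2\cot(\sqrt2\,r)-2\big)>0 .
\]
Thus $\cB_j(x,r)$ is compact, connected and locally convex in $\R^n$. It is therefore convex.

Now let $B=\cB(x,r)$ be a $d_D$-ball with $0<r<r_0$, and let $r<r'<r''<r_0$. By Lemma \ref{conv} we have $B\subset\cB_j(x,r')\subset\cB(x,r'')$ for large $j$. So the convex hull of $B$ lies in $\cB(x,r'')$. Letting $r''\to r$ shows that $B$ is convex.

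Finally let $y\in\partial B$. Let $y_t$ be the point at distance $t$ from $y$ on a geodesic from $x$ to $y$; then $\cB(y_t,t)\subset B$. Since $\rho_D$ is continuous, as $t\to0$ the ball $\cB(y_t,t)$ contains the Euclidean ball of radius $(1-o(1))t/\rho_D(y)$ about $y_t$, and $|y-y_t|\leq(1+o(1))t/\rho_D(y)$. If $\nu$ is the outer unit normal of a supporting hyperplane of $B$ at $y$, it follows that
\[
\langle y-y_t,\nu\rangle\geq(1-o(1))\,|y-y_t| .
\]
Hence $\nu=\lim_{t\to0}(y-y_t)/|y-y_t|$, so the supporting hyperplane at $y$ is unique. A convex body with a unique supporting hyperplane at each boundary point has $C^1$ boundary.
\end{proof}

\section{The Kulkarni--Pinkall metric}

Here the round metrics on $\Sp^n$ take the place of the cylinders $\rho_{ab}$. For a polynomial $q(y)=\alpha|y|^2-2\langle y,\beta\rangle+\theta$ put $\Delta(q)=\alpha\theta-|\beta|^2$. This number does not change when the variable is translated. If $\alpha>0$ and $\Delta(q)>0$, then $\sigma_q:=2\sqrt{\Delta(q)}/q$ is the density of a round metric on $\Sp^n$. It depends only on the ray spanned by $q$.

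Let $Q$ be the convex cone of all positive linear combinations of at least two distinct polynomials among $q_\infty=1$ and $q_a(y)=|y-a|^2$, $a\in E\setminus\{\infty\}$. For $x\in D$, the elements of $Q$ with $q(x)=1$ are the polynomials
\[
q(x+y)=1-2\langle y,\E\xi\rangle+|y|^2\,\E|\xi|^2,
\]
where $\xi$ is a non-constant random point of $\iota_x(E)$ with finitely many values. In this notation $\Delta(q)=\Var\xi>0$. By \eqref{diam} and the description of the circumradius in Section 2, we get $k_D=\sup_{q\in Q}\sigma_q$ on $D$.

\begin{proof}[Proof of Theorem \ref{C}]
Fix a dense sequence in $Q$. For $j\geq2$ let $Q_j\subset Q$ consist of the nonzero nonnegative combinations of its first $j$ terms. The density $\tau_j=\max_{q\in Q_j}\sigma_q$ defines a continuous conformal metric on $\Sp^n$, and $\tau_j$ increases to $k_D$ on $D$.

By compactness of $\Sp^n$ there are $q_1,\dots,q_N\in Q_j$ with $\max_i\sigma_{q_i}\geq(1-1/j)\tau_j$ everywhere. Choose $p$ with $N^{1/p}\leq1+1/j$ and put $\rho_j=(\sum_i\sigma_{q_i}^p)^{1/p}$. This defines a smooth metric $g$ on $\Sp^n$, and
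\[
(1-1/j)\tau_j\leq\rho_j\leq(1+1/j)\tau_j .
\]
By Dini's theorem $\rho_j\to k_D$ locally uniformly on $D$.

Fix $x\in\R^n$ and rescale the $q_i$ so that $q_i(x+y)=1-2\langle y,\beta_i\rangle+\alpha_i|y|^2$. At $x$, the function $u_i=\log\sigma_{q_i}$ satisfies $\nabla u_i=2\beta_i$ and $(u_i)_{vv}=4\langle\beta_i,v\rangle^2-2\alpha_i$. With the weights $\mu_i$ of \eqref{lp}, put $\bar\alpha=\sum\mu_i\alpha_i$, $\bar\beta=\sum\mu_i\beta_i$ and $\bar q=\sum\mu_iq_i\in Q_j$. Then \eqref{lp} gives
\[
\rho_j^2\,S_g(v)\leq2\bar\alpha-2|\bar\beta|^2-4\Big(\sum_i\mu_i\langle\beta_i,v\rangle^2-\langle\bar\beta,v\rangle^2\Big)\leq2\Delta(\bar q).
\]
Since $\bar q(x)=1$, the right hand side equals $\frac12\sigma_{\bar q}(x)^2\leq\frac12\tau_j(x)^2$. Thus $S_g\leq\frac12(1-1/j)^{-2}$ on $\R^n$, and by continuity on $\Sp^n$.

By Proposition \ref{crit}, $(\Sp^n,g)$ is $\CAT((1-1/j)^{-2})$. Lemma \ref{conv} and (C4) show that the Kulkarni--Pinkall metric of $D$ is $\CAT(1)$.

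If $E$ consists of two points, then $k_D=\rho_D$ by \eqref{diam}, and $D$ is the cylinder $\R\times\Sp^{n-1}$. It contains points at distance $\pi$ that are joined by more than one geodesic, so it is not $\CAT(\kappa)$ for any $\kappa<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V.~Ahlfors. Cross-ratios and Schwarzian derivatives in $\R^n$. In \emph{Complex Analysis} (J.~Hersch and A.~Huber, eds.), pages 1--15. Birkh\"auser, 1988.

\bibitem{BH} M.~R.~Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{CG} M.~Chuaqui and J.~Gevirtz. Simple curves in $\R^n$ and Ahlfors' Schwarzian derivative. \emph{Proc. Amer. Math. Soc.}, 132:223--230, 2004.

\bibitem{dC} M.~P.~do~Carmo. \emph{Riemannian Geometry}. Birkh\"auser, 1992.

\bibitem{Fer} J.~Ferrand. A characterization of quasiconformal mappings by the behaviour of a function of three points. In \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, pages 110--123. Springer, 1988.

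\bibitem{GP} F.~W.~Gehring and B.~P.~Palka. Quasiconformally homogeneous domains. \emph{J. Analyse Math.}, 30:172--199, 1976.

\bibitem{HIM} D.~A.~Herron, Z.~Ibragimov and D.~Minda. Geodesics and curvature of M\"obius invariant metrics. \emph{Rocky Mountain J. Math.}, 38:891--921, 2008.

\bibitem{HJ} D.~A.~Herron and P.~K.~Julian. Ferrand's M\"obius invariant metric. \emph{J. Anal.}, 21:101--121, 2013.

\bibitem{IP} T.~Ikonen and A.~Pandey. Quasihyperbolic domains are CAT(2). arXiv:2609.24610, 2026.

\bibitem{Jung} H.~Jung. \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst. \emph{J. Reine Angew. Math.}, 123:241--257, 1901.

\bibitem{KP} R.~S.~Kulkarni and U.~Pinkall. A canonical metric for M\"obius structures and its applications. \emph{Math. Z.}, 216:89--129, 1994.

\bibitem{Va} J.~V\"ais\"al\"a. Quasihyperbolic geometry of planar domains. \emph{Ann. Acad. Sci. Fenn. Math.}, 34:447--473, 2009.

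\bibitem{Vu} M.~Vuorinen. Metrics and quasiregular mappings. In \emph{Quasiconformal Mappings and their Applications}, pages 291--325. Narosa, 2007.

\end{thebibliography}

\end{document}
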